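\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.0in, right=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\theoremstyle{remark}
\newtheorem*{FixerMove}{\bf Fixer's turn}
\newtheorem*{BreakerMove}{\bf Breaker's turn}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\DefinedAs}{\mathrel{\mathop:}=}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\B}{\mathfrak{B}}

\title{Rabern's game without Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rabern generalized Hall's theorem by determining who wins a two-player swapping game on a set system. We give a shorter proof of his result. It is a single induction that removes one set at a time, and it uses neither Hall's theorem nor any other fact about matchings.
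\end{abstract}
\maketitle

\section{Introduction}
By a \emph{set system} we mean a finite list $\S$ of finite sets; equal sets in different places count as different members. A \emph{transversal} of $\S$ is a choice of distinct representatives, one from each member.

\begin{thm}[Hall \cite{hall}]\label{Hall}
A transversal of $\S$ exists iff every $\W \subseteq \S$ satisfies $\card{\bigcup \W} \geq \card{\W}$.
\end{thm}

Rabern \cite{rabern} extended this theorem to a game. Fix an integer $t \geq 1$ and a set $P \supseteq \bigcup \S$, called the \emph{pot}. Each round consists of a move by \emph{Fixer} ($\F$) and a reply by \emph{Breaker} ($\B_t$).

\begin{FixerMove}
In one set $S \in \S$, swap an element $x \in P \sm S$ in for an element $y \in S$.
\end{FixerMove}

\begin{BreakerMove}
Choose up to $t$ other sets that contain exactly one of $x$ and $y$, and in each of them replace that element by the other.
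\end{BreakerMove}

Fixer wins if the system has a transversal at the outset or at the end of some round. For $\W \subseteq \S$, let the \emph{degree} $d_{\W}(x)$ be the number of members of $\W$ containing $x$, and put
\[\nu_t(\W) \DefinedAs \sum_{x \in \bigcup \W} \floor{\frac{d_{\W}(x) - 1}{t + 1}}.\]

\begin{thm}[Rabern \cite{rabern}]\label{MainTheorem}
Let $\S$ be a set system with a pot $P$ such that $\card{P} \geq \card{\S}$. Then $\F$ can force a win against $\B_t$ iff every $\W \subseteq \S$ satisfies $\card{\bigcup \W} \geq \card{\W} - \nu_t(\W)$.
\end{thm}

Rabern proves sufficiency by a double induction. Fixer first enlarges $\bigcup \S$ until it has at least $\card{\S}$ elements. He then takes a minimal nonempty set $C$ of elements meeting at most $\card{C}$ members of $\S$, matches $C$ to those members by applying Hall's theorem to an auxiliary bipartite graph, and removes the matched block. The treatments of edge coloring versions by Rabern and Rabern \cite{demon} and by Cranston and Rabern \cite{fixable} use the same reduction.

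We show that no matching has to be found. Take a maximal proper subfamily $\T$ with $\card{\bigcup \T} \leq \card{\T}$. Then \emph{any} element outside $\bigcup \T$ can safely be made the representative of \emph{any} set containing it. The resulting proof, in Section \ref{ProofSection}, relies on no outside result. In particular, it proves Hall's theorem as well: for $t \geq \card{\S}$ we have $\nu_t = 0$, and our strategy finds a transversal without making a move. Rabern's deduction of Vizing's edge coloring theorem from Theorem \ref{MainTheorem} thereby also becomes independent of Hall's theorem. In Section \ref{MultiSection} the same argument gives the multicoloring version, for which \cite{rabern} needs a further lemma on bipartite graphs.

Several ingredients are borrowed. The move that enlarges $\bigcup \S$ is Rabern's, and he traces his strategy to the proofs of Vizing's theorem by Ehrenfeucht, Faber and Kierstead \cite{efk} and Schrijver \cite{schrijver}. Breaker's replies are also Rabern's; we observe that they conserve one sum exactly, which removes his case analysis on divisibility and on vanishing degrees. For $t = 1$, a sum of this kind appears in \cite{fixable}. Finally, $\T$ plays a role like that of the critical subfamily in Halmos and Vaughan's proof of Hall's theorem \cite{hv}.

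\section{The proof}\label{ProofSection}

Since $1 + \floor{\frac{d-1}{t+1}} = \ceil{\frac{d}{t+1}}$ for every integer $d$, we have
\[\varphi(\W) \DefinedAs \card{\bigcup \W} + \nu_t(\W) = \sum_{x \in P} \ceil{\frac{d_{\W}(x)}{t + 1}}.\]
Call $\S$ \emph{good} if $\varphi(\W) \geq \card{\W}$ for all $\W \subseteq \S$. This is the condition in the theorem.

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
\emph{Necessity.} Suppose $\varphi(\W) < \card{\W}$. We show that $\B_t$ can always restore the value of $\varphi(\W)$. Then $\card{\bigcup \W} \leq \varphi(\W) < \card{\W}$ at the outset and after every round, so $\F$ never wins.

Say $\F$ swaps $x$ in for $y$ in $S$. If $S \notin \W$, then $\B_t$ passes. Otherwise, let $(a,b)$ be the degrees of $x$ and $y$ in $\W$ before the move. If $a \geq b$, then, as $S$ contained $y$ but not $x$, another member of $\W$ contains $x$ but not $y$. Breaker makes the opposite swap there, and the degrees return to $(a,b)$. If $a < b$, then at least $b - a - 1$ other members of $\W$ contain $y$ but not $x$. Breaker repeats Fixer's swap in $\min\set{t, b-a-1}$ of them, and the degrees become $(a+t+1, b-t-1)$ or $(b,a)$. None of these outcomes changes $\varphi(\W)$.

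\smallskip
\emph{Sufficiency.} Let $\S$ be good. We use induction on $\card{\S}$, the empty system being trivial.

As long as $\card{\bigcup \S} < \card{\S}$, some $x \in P$ lies in no set. Also, some $y$ lies in more than $t+1$ sets, since $\varphi(\S) > \card{\bigcup \S}$. Fixer swaps $x$ in for $y$ in one of them. After the reply, $x$ has replaced $y$ in at least one and at most $t+1$ sets, so $\bigcup \S$ has gained $x$ and kept $y$. In each $\W$, the old degree of $y$ has been split between $x$ and $y$. Since $\ceil{\alpha} + \ceil{\beta} \geq \ceil{\alpha + \beta}$, the system is still good. So we may assume $\card{\bigcup \S} \geq \card{\S}$.

Let $\T$ be maximal among the proper subfamilies of $\S$ with $\card{\bigcup \T} \leq \card{\T}$; the empty family is one such. Since $\card{\bigcup \T} < \card{\S} \leq \card{\bigcup \S}$, we can pick $A \in \S$ and $z \in A \sm \bigcup \T$. Set $A$ aside, and delete $z$ from the pot and from the other sets. We claim that the remaining system is good.

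Let $\W \subseteq \S \sm \set{A}$, and let $\W'$ be $\W$ with $z$ deleted. If $\W \subseteq \T$, then $\W' = \W$ and there is nothing to check. Otherwise $\T \cup \W$ is larger than $\T$ and omits $A$, so maximality gives
\[\card{\bigcup (\T \cup \W)} > \card{\T \cup \W} \geq \card{\bigcup \T} + \card{\W \sm \T}.\]
Hence, even without $z$, at least $\card{\W \sm \T}$ elements of $\bigcup \W$ lie outside $\bigcup \T$. Each contributes at least $1$ to $\varphi(\W')$, while the elements of $\bigcup \T$ together contribute at least $\varphi(\W \cap \T)$. This proves the claim, since
\[\varphi(\W') \geq \varphi(\W \cap \T) + \card{\W \sm \T} \geq \card{\W \cap \T} + \card{\W \sm \T} = \card{\W}.\]

The pot and the system have each shrunk by one, so by induction $\F$ has a winning strategy in the smaller game. He follows it in the full game, ignoring any swaps that $\B_t$ makes in $A$. No swap involves $z$, so $z$ stays in $A$ and completes the transversal.
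\end{proof}

\section{The multicoloring version}\label{MultiSection}

Now give each $S \in \S$ a positive integer demand $\eta(S)$, and write $\eta(\W) \DefinedAs \sum_{S \in \W} \eta(S)$. The \emph{$\eta$-game} has the same moves, but to win $\F$ needs $\eta(S)$ representatives from each $S$, with no element used twice. We meet the demand one unit at a time.

\begin{thm}[Rabern \cite{rabern}]\label{MultiTheorem}
Let $\S$ be a set system with a pot $P$ such that $\card{P} \geq \eta(\S)$. Then $\F$ can force a win against $\B_t$ in the $\eta$-game iff every $\W \subseteq \S$ satisfies $\varphi(\W) \geq \eta(\W)$.
\end{thm}

\begin{proof}
The condition is necessary because $\B_t$ can conserve $\varphi(\W)$ for any one $\W$, and $\card{\bigcup \W} \leq \varphi(\W)$.

For sufficiency we use induction on $\eta(\S)$, the empty system again being trivial. While $\card{\bigcup \S}$ is less than $\eta(\S)$, it is less than both $\card{P}$ and $\varphi(\S)$, so the move from Section \ref{ProofSection} enlarges $\bigcup \S$ without lowering any $\varphi(\W)$. Thus we may assume $\card{\bigcup \S} \geq \eta(\S)$.

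Let $\T$ be maximal among the proper subfamilies with $\card{\bigcup \T} \leq \eta(\T)$. As $\eta(\T) < \eta(\S)$, we can pick $A \in \S$ and $z \in A \sm \bigcup \T$. Delete $z$ from the pot and from all sets, and form $\eta'$ from $\eta$ by lowering the demand of $A$ by one.

Let $\W \subseteq \S$, and let $\W'$ be $\W$ with $z$ deleted. If $\W \subseteq \T$, then its sets and demands are unchanged. Otherwise
\[\card{\bigcup (\T \cup \W)} > \eta'(\T \cup \W) \geq \card{\bigcup \T} + \eta'(\W \sm \T).\]
Here the strict inequality follows from maximality if $\T \cup \W \neq \S$, and from $\card{\bigcup \S} \geq \eta(\S)$ if $\T \cup \W = \S$. Counting contributions inside and outside $\bigcup \T$ as before, we get
\[\varphi(\W') \geq \varphi(\W \cap \T) + \eta'(\W \sm \T) \geq \eta'(\W).\]
Set $A$ aside if $\eta'(A) = 0$. By induction $\F$ wins the $\eta'$-game with pot $P \sm \set{z}$. When he follows this strategy in the full game, $z$ stays in $A$ and serves as its last representative.
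\end{proof}

\end{document}
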